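\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rng}{\mathrm{rng}}
\newcommand{\In}{\mathit{In}}
\newcommand{\End}{\mathit{End}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\cat}{{}^\frown}

\title{Substitution and Guarding:\\ the Decision Problem for Substitution-Closed Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-order logic with generalized assignment semantics, the system underlying the logic of functional dependence, on teams closed under substitutions of variables. With finitely many variables, all such logics translate into the guarded fragment and are decidable. With the usual infinite supply of variables, N\'emeti proved decidability for arbitrary teams and for teams closed under all substitutions. He left open the case of closure under copying the value of one variable into another. In algebraic terms, this is the decision problem for the equational theory of $\mathsf{D}_\omega$.

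We show that this theory is undecidable. A formula can force the variables that do not occur in it to hold distinct values, and these values provide an infinite domain on which quantifiers are independent.

We then locate the boundary. For closure conditions that treat all variables alike, the logic is decidable exactly when the substitutions are all permutations or generate every substitution. For $\mathsf{D}_\omega$ itself, formulas in three variables are decidable and formulas in four are not, and the equality-free fragment is decidable.
\end{abstract}

\section{Introduction: from guarding to substitution}

There are two standard ways to make first-order quantification decidable. The guarded fragment GF \cite{ABN} restricts the syntax, by requiring an atomic guard for each quantifier. Generalized assignment semantics keeps the syntax, but lets quantifiers range only over a designated set of assignments, called a \emph{team}. The resulting logic CRS comes from the theory of cylindric relativized set algebras \cite{Nem86,Nem95}.

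The two approaches are closely related. A CRS formula translates into GF, with a predicate for the team serving as the guard \cite{ABN}. Van Benthem, ten Cate and Koudijs \cite{BCK} gave a compositional translation in the other direction, and extended the correspondence to the logic of functional dependence LFD of \cite{LFD}. Behind their work lie two questions: why are these logics well behaved, and how far does the correspondence with guarding extend?

The usual answer to the first question blames undecidability on the \emph{independence} of variables in standard models, as expressed by the law $\exists x\exists y\,\varphi\leftrightarrow\exists y\exists x\,\varphi$. It is then natural to ask how much of ordinary first-order reasoning can be restored without independence \cite{vB96,MV}. The first candidate is substitution. Call a team a \emph{D-team} if it is closed under the operations $x:=y$. These are the teams validating all formulas $\exists x\,(x=y)$, and on them substitution has its usual definition by $\exists x\,(x=y\wedge\varphi)$. Their algebras form the class $\mathsf{D}_\alpha$, where $\alpha$ is the number of variables. This is the class axiomatized in the Resek--Thompson representation theorem \cite{AT}.

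N\'emeti \cite{Nem86,Nem95} proved decidability for arbitrary teams and for locally square teams, with either finitely or countably many variables. For D-teams, which lie in between, he proved decidability with finitely many variables and left the case $\mathsf{D}_\omega$ open. We know of no later solution. One would expect a positive answer, because each formula mentions only finitely many variables, and closure under $x:=y$ is a guarded condition. The answer is negative. We prove the following.

\begin{itemize}
\item Satisfiability on D-teams is undecidable, already for formulas in four variables. In particular, the equational theory of $\mathsf{D}_\omega$ is undecidable (Theorem~\ref{thm:D}).
\item Let $\Sigma$ be any set of substitutions that is invariant under renaming variables. The logic of $\Sigma$-closed teams is decidable iff $\Sigma$ consists of permutations or generates all substitutions (Theorem~\ref{thm:class}).
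\item Both four variables and equality are needed. On D-teams, the three-variable fragment and the equality-free fragment are decidable (Theorem~\ref{thm:three} and Proposition~\ref{prop:noeq}).
\item Every valid four-variable formula is already valid on D-teams of some finite dimension, but this dimension has no computable bound (Corollary~\ref{cor:spare}).
\end{itemize}

\section{Preliminaries}

\subsection{Generalized assignment semantics}

\begin{definition}[Syntax]
Formulas over the variables $v_0,v_1,\dots$ are given by
\[
\varphi::=R(v_{i_1},\dots,v_{i_k})\mid p\mid v_i=v_j\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists v_i\,\varphi ,
\]
where $R$ is a relation symbol and $p$ is a \emph{schematic letter}. A formula is \emph{relational} if it has no schematic letters, and \emph{schematic} if it has no relation symbols.
\end{definition}

\begin{definition}[Semantics]
A model consists of a relational structure $M$, a nonempty team $A\subseteq M^\omega$, and a subset of $A$ for each schematic letter. Formulas are evaluated at members of $A$. Atoms and Booleans have the obvious clauses, and $\exists v_i\,\varphi$ holds at $s$ iff $\varphi$ holds at some $t\in A$ with $t_j=s_j$ for all $j\neq i$.
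\end{definition}

Relational formulas are those of ordinary first-order logic. Schematic formulas are the terms of cylindric algebra. An equation $\varphi=\psi$ holds in all set algebras whose unit lies in a given class of teams iff $\varphi\leftrightarrow\psi$ is valid on that class. We prove undecidability for each of the two sublanguages, and decidability for the combined language.

An \emph{$n$-team} is a nonempty set $W\subseteq M^n$. Formulas in $v_0,\dots,v_{n-1}$ are evaluated on $n$-teams in the same way. For $s\in A$, the \emph{$n$-slice} of $A$ at $s$ is
\[
W=\{\,t\in M^n\mid t\cat(s_n,s_{n+1},\dots)\in A\,\}.
\]
The truth of a formula in $v_0,\dots,v_{n-1}$ at $s$ depends only on this slice, with each schematic letter read as an $n$-ary relation. We use this throughout.

\subsection{The guarded translation}

Let $\bar v=v_0,\dots,v_{n-1}$. Replacing each $\exists v_i\,\psi$ by $\exists v_i(W(\bar v)\wedge\psi)$ translates formulas on $n$-teams into GF \cite{ABN}. Satisfiability for GF with equality and constants is decidable \cite{Gr99}. Hence satisfiability is decidable, uniformly in $n$, on $n$-teams subject to any given finite set of conditions
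\begin{equation}\label{eq:guarded}
\forall\bar v\,\bigl(W(\bar v)\to W(\bar t\,)\bigr),
\end{equation}
where $\bar t$ is a tuple of constants and variables from $\bar v$.

\subsection{Substitutions}

A \emph{substitution} is a map $\pi:\omega\to\omega$ that moves only finitely many points. It sends an assignment $u$ to $u\circ\pi$. For $i\neq j$, the \emph{replacement} $[i/j]$ maps $i$ to $j$ and fixes everything else, so it performs $v_i:=v_j$. We write $(i\,j)$ for a transposition.

Each substitution restricts to a self-map of a finite set containing all moved points. So it is injective iff it is surjective. Replacements and transpositions generate all substitutions. We also use a theorem of Howie \cite{Howie}: \emph{every non-injective self-map of a finite set is a product of replacements on that set.}

\begin{definition}[Closed teams]
Let $\Sigma$ be a set of substitutions. A team $A$ is \emph{$\Sigma$-closed} if $u\circ\pi\in A$ whenever $u\in A$ and $\pi\in\Sigma$. A \emph{D-team} is closed under all replacements, and a \emph{G-team} under all substitutions. We call $\Sigma$ \emph{symmetric} if $\rho\pi\rho^{-1}\in\Sigma$ for all $\pi\in\Sigma$ and all permutations $\rho$ of $\omega$.
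\end{definition}

By Howie's theorem, D-teams are closed under all non-injective substitutions. Thus they differ from G-teams only in that they may lack some permutations of their injective members.

\section{Unused variables as constants}

The values of the variables beyond $v_{n-1}$ cannot be changed by a formula in $n$ variables, but on a D-team they can be copied. The following notion describes the effect on a slice.

\begin{definition}[$C$-closed teams]
Let $C\subseteq M$; its members are called \emph{constants}. An $n$-team $W$ is \emph{$C$-closed} if, for each $t\in W$, it contains every $n$-tuple over $\rng(t)\cup C$ that has a repeated entry or an entry in $C$.
\end{definition}

A $C$-closed team is also $C'$-closed for each $C'\subseteq C$. Note that the constants are not named in the language.

\begin{lemma}\label{lem:slice}
A formula in $v_0,\dots,v_{n-1}$ is satisfiable on D-teams iff it is satisfiable on G-teams or on a $C$-closed $n$-team with $C$ infinite.
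\end{lemma}

\begin{proof}
Let the formula hold at $s$ in a D-team $A$, and put $\bar c=(s_n,s_{n+1},\dots)$.

Suppose first that $\bar c$ has a repeated entry. Let $A'$ consist of the non-injective members of $A$. It has the same $n$-slice at $s$ as $A$. If $u\in A'$ has $u_i=u_j$ with $i\neq j$, then for every substitution $\pi$ we have $u\circ\pi=u\circ([i/j]\circ\pi)$. The map $[i/j]\circ\pi$ omits $i$, so it is non-injective, and therefore $u\circ\pi\in A'$. Thus $A'$ is a G-team.

Suppose now that $\bar c$ is injective. Let $C=\rng(\bar c)$, and let $W$ be the slice. Take $t\in W$ and a tuple $t'$ as in the definition of $C$-closure. Then $t'\cat\bar c=(t\cat\bar c)\circ\pi$ for a non-injective $\pi$: read each constant of $t'$ from its position in $\bar c$, and read equal entries from the same position. So $t'\in W$.

For the converse, G-teams are D-teams. Let $W$ be $C$-closed with $C$ infinite, and let $\bar c$ be an injective $\omega$-sequence in $C$. Let $A$ consist of all $(t\cat\bar c)\circ\pi$ with $t\in W$ and $\pi$ the identity or a non-injective substitution. This is a D-team. Suppose that $t'\cat\bar c=(t\cat\bar c)\circ\pi$ with $\pi$ non-injective. This sequence is non-injective while $\bar c$ is injective, so $t'$ has a repeated entry or an entry in $C$. Its entries lie in $\rng(t)\cup C$, so $t'\in W$. Hence the slice of $A$ with tail $\bar c$ is exactly $W$.
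\end{proof}

A single formula excludes the first alternative of the lemma. With unary predicates $P$ and $Q$, put
\[
\iota\;:=\;P(v_0)\wedge Q(v_1)\wedge\forall v_0\forall v_1\,\neg\bigl(Q(v_0)\wedge P(v_1)\bigr).
\]

\begin{lemma}\label{lem:iota}
If a team contains $s$, $s\circ[0/1]$ and $s\circ(0\,1)$, then $\iota$ is false at $s$. In particular, $\iota$ is unsatisfiable on G-teams.
\end{lemma}

\begin{proof}
The first assignment differs from the second only at $v_0$, and the second from the third only at $v_1$. If $P(v_0)\wedge Q(v_1)$ holds at $s$, then $Q(v_0)\wedge P(v_1)$ holds at $s\circ(0\,1)$.
\end{proof}

\begin{remark}[A hidden cube]
On a D-team, $\iota$ thus forces all the infinitely many variables to have distinct values. For if two values agreed, one of those positions could serve as temporary storage for swapping $v_0$ and $v_1$. As a result, the slice contains a full cube $C^n$ on an infinite set $C$.

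This does not yet give undecidability, since the witness of an existential quantifier need not lie in $C$. In particular, we cannot simply demand a successor function on $C$. Instead, we let elements outside $C$ store finite lists of constants.
\end{remark}

\section{A reduction from tiling to D-teams}

A \emph{tile system} is a finite set $\Delta$ with relations $H,V\subseteq\Delta^2$. A \emph{tiling} of $\mathbb N^2$, or of a finite square, maps its points to $\Delta$ so that horizontal neighbours satisfy $H$ and vertical neighbours satisfy $V$. By K\H onig's lemma, $\mathbb N^2$ can be tiled iff all finite squares can. This problem is $\Pi^0_1$-complete \cite{Berger}.

Write $a,b,x,y$ for $v_0,v_1,v_2,v_3$. We think of each element $a$ as carrying a list. The atom $\In(a,x)$ says that $x$ is on the list, $\End(a,x)$ that $x$ is its last entry, and $\Next(a,x,y)$ that $y$ directly follows $x$. For $d\in\Delta$, the atom $T_d(a,x,y)$ says that $a$ puts tile $d$ on the pair $(x,y)$. Maintaining such lists by quantifier-free updates is a familiar device in dynamic complexity \cite{GMS}.

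\begin{definition}[The formula $\theta$]
Let $\mathit{grow}$ be the formula
\[
\begin{array}{rl}
\neg\In(a,x)\to\exists b\,\Bigl(&\End(b,x)\\[1mm]
\wedge&\forall y\,\bigl(\In(b,y)\to\In(a,y)\vee y=x\bigr)\\[1mm]
\wedge&\forall x\forall y\,\bigl(\Next(a,x,y)\vee(\End(a,x)\wedge\End(b,y))\to\Next(b,x,y)\bigr)\Bigr).
\end{array}
\]
Let $\mathit{tile}$ be the conjunction of $\bigvee_{d\in\Delta}T_d(a,x,y)$ and the formulas
\[
\begin{array}{ll}
\neg\bigl(\Next(a,x,b)\wedge T_d(a,x,y)\wedge T_e(a,b,y)\bigr)&\text{for }(d,e)\notin H,\\[1mm]
\neg\bigl(\Next(a,y,b)\wedge T_d(a,x,y)\wedge T_e(a,x,b)\bigr)&\text{for }(d,e)\notin V.
\end{array}
\]
With $\Box$ standing for $\forall a\forall b\forall x\forall y\forall a\forall b\forall x\forall y$, put
\[
\theta\;:=\;\forall x\,\neg\In(a,x)\;\wedge\;\Box(\mathit{grow}\wedge\mathit{tile}).
\]
\end{definition}

\begin{lemma}\label{lem:sound}
If $\theta$ is satisfied in a $C$-closed $4$-team with $C$ infinite, then $\mathbb N^2$ can be tiled.
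\end{lemma}

\begin{proof}
Let $\theta$ hold at $s\in W$, and choose distinct $c,c_1,c_2,\ldots\in C$. Given $t\in W$, we can change the coordinates of $s$ one after another to $c$, and then one after another to those of $t$. All intermediate tuples lie in $W$ by $C$-closure. So $\mathit{grow}$ and $\mathit{tile}$ hold throughout $W$.

We find elements $a_0,a_1,\dots$, each occurring in a tuple of $W$, such that
\begin{enumerate}
\item[(i)] $\neg\In(a_k,c_j)$ for all $j>k$,
\item[(ii)] $\End(a_k,c_k)$ if $k\geq1$, and
\item[(iii)] $\Next(a_k,c_j,c_{j+1})$ for $1\leq j<k$.
\end{enumerate}
Take $a_0=s_0$. Since $(s_0,s_1,c_j,s_3)\in W$, the first conjunct of $\theta$ gives (i).

Given $a_k$, apply $\mathit{grow}$ at $(a_k,c,c_{k+1},c)\in W$, and let $a_{k+1}$ be the witness for $b$. Then $(a_k,a_{k+1},c_{k+1},c)\in W$, so $W$ contains $(a_k,a_{k+1},c',c'')$ for all $c',c''\in C$. The quantifiers $\forall y$ and $\forall x\forall y$ inside $\mathit{grow}$ therefore range over all constants. The three conjuncts give (ii), (i) and (iii) for $a_{k+1}$, in that order.

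Fix $k$. All tuples in $\{a_k\}\times C^3$ lie in $W$. By $\mathit{tile}$ we can choose, for $1\leq i,j\leq k$, a tile $d(i,j)$ with $T_{d(i,j)}(a_k,c_i,c_j)$. By (iii) and the remaining clauses of $\mathit{tile}$, this is a tiling of the $k\times k$ square.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\mathbb N^2$ can be tiled, there are a countably infinite structure $M$ and an element $o\in M$ with the following property. Let $W$ be a $4$-team containing all tuples whose second entry differs from $o$. Then $\theta$ holds at every $t\in W$ with $t_0=o$.
\end{lemma}

\begin{proof}
Let $\tau$ be a tiling. Take a countably infinite set $M$ and a map $\lambda$ from $M$ onto the finite repetition-free sequences over $M$. Choose $o$ with $\lambda(o)$ empty. Interpret $\In$, $\End$ and $\Next$ by the list $\lambda(a)$. Let $\mathrm{pos}_a(x)$ be the position of $x$ in $\lambda(a)$, or $0$ if $x$ does not occur there. Let $T_d(a,x,y)$ hold iff $d=\tau(\mathrm{pos}_a(x),\mathrm{pos}_a(y))$.

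Then $\mathit{tile}$ holds at all tuples, and $\In(o,x)$ never holds. In negation normal form, the only existential quantifier of $\theta$ is $\exists b$. As its witness take any $b$ whose list is $\lambda(a)$ followed by $x$. The three conjuncts then hold, however their universal quantifiers are restricted. Since $b\neq o$, the resulting tuple lies in $W$.
\end{proof}

To pass from relational to schematic formulas, we need one more observation.

\begin{lemma}\label{lem:schem}
From a relational formula $\varphi$ in $v_0,\dots,v_3$ with relations of arity at most three, one can compute a schematic formula $\varphi^\circ$ in the same variables with the following property. On any $4$-team closed under replacements, $\varphi$ is satisfiable at a tuple iff $\varphi^\circ$ is.
\end{lemma}

\begin{proof}
On such a team, $\exists v_i(v_i=v_j\wedge\psi)$ holds at $t$ iff $\psi$ holds at $t\circ[i/j]$. By Howie's theorem, for each non-injective self-map $\pi$ of $\{0,1,2,3\}$ we can nest these formulas to obtain a formula $\langle\pi\rangle\psi$ that holds at $t$ iff $\psi$ holds at $t\circ\pi$.

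For a tuple $\bar m$ of length at most three, let $\bar m^+$ be the $4$-tuple obtained by repeating its last entry. Replace each atom $R(v_{i_1},\dots,v_{i_k})$ by $\langle\pi\rangle p_R$, where $\pi=(i_1,\dots,i_k)^+$. This preserves truth as long as $\bar m\in R\Leftrightarrow\bar m^+\in p_R$ for all $\bar m^+$ in the team. That condition can be met by defining either of $R$ and $p_R$ from the other.
\end{proof}

\begin{theorem}\label{thm:D}
Satisfiability on D-teams is $\Pi^0_1$-complete. Hardness holds for relational formulas in four variables, and also for schematic formulas in four variables. Hence the equational theory of $\mathsf{D}_\omega$ is undecidable.
\end{theorem}

\begin{proof}
We show that $\iota\wedge\theta$ is satisfiable on D-teams iff $\mathbb N^2$ can be tiled. From left to right, this follows from Lemmas~\ref{lem:slice}, \ref{lem:iota} and~\ref{lem:sound}.

From right to left, take $M$ and $o$ from Lemma~\ref{lem:complete}, and an injective $s\in M^\omega$ with $s_0=o$. Put $P=\{s_0\}$, $Q=\{s_1\}$ and
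\[
A=M^\omega\setminus\{s\circ(0\,1)\}.
\]
The result of a replacement is never injective, so $A$ is a D-team. The formula $\iota$ holds at $s$, because the only assignment that could refute its last conjunct has been removed. The $4$-slice at $s$ lacks only $(s_1,o,s_2,s_3)$, so $\theta$ holds at $s$ as well.

Lemma~\ref{lem:schem} gives the schematic version. For the upper bound, use Lemma~\ref{lem:slice}. Its first alternative is decidable (see Proposition~\ref{prop:dec} below), and its second is the satisfiability of a computable first-order theory.
\end{proof}

\section{A classification of substitution closures}

Undecidability lies here between two decidable classes, arbitrary teams and G-teams. We now show that it is the rule, and that those two classes are among only four exceptions.

\begin{theorem}\label{thm:class}
Let $\Sigma$ be a symmetric set of substitutions. Satisfiability on $\Sigma$-closed teams is decidable if $\Sigma$ consists of permutations, or if $\Sigma$ generates all substitutions. In every other case it is undecidable, both for relational and for schematic formulas.
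\end{theorem}

Let $\mathcal S$ be the monoid generated by $\Sigma$. It is symmetric too, and the $\Sigma$-closed teams are exactly the $\mathcal S$-closed ones. If $\Sigma$ consists of permutations, then $\mathcal S$ is a normal subgroup of the finitary symmetric group. So it is trivial, the alternating group, or the whole group.

We begin with the four decidable cases. For the trivial and the full monoid the result is N\'emeti's \cite{Nem95}, and the short proof is included for completeness.

\begin{proposition}\label{prop:dec}
If $\mathcal S$ is a group or contains all substitutions, satisfiability on $\mathcal S$-closed teams is decidable.
\end{proposition}

\begin{proof}
Let $\varphi$ be a formula in $v_0,\dots,v_{n-1}$.

Suppose that $\mathcal S$ is a group, and let $\mathcal S_n$ consist of its members that fix all $j\geq n$. Every $n$-slice of an $\mathcal S$-closed team is $\mathcal S_n$-closed. Conversely, let $W$ be an $\mathcal S_n$-closed $n$-team. Extend the domain by an injective sequence $\bar c$ of new elements, and put $A=\{(t\cat\bar c)\circ\pi\mid t\in W,\ \pi\in\mathcal S\}$. If $(t\cat\bar c)\circ\pi$ ends in $\bar c$, then $\pi\in\mathcal S_n$. So the slice with tail $\bar c$ is $W$.

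Suppose that $\mathcal S$ contains all substitutions, and fix any $m>n$. Every $m$-slice of a G-team is closed under all self-maps of $\{0,\dots,m-1\}$. Conversely, let $W$ be an $m$-team closed under these maps, and let $s\in W$. Let $A$ consist of all $t\circ\pi$ with $t\in W$ and $\pi:\omega\to\{0,\dots,m-1\}$. This is a G-team. Its $n$-slice at $s\cat(s_{m-1},s_{m-1},\dots)$ equals the $n$-slice of $W$ at $s$.

In both cases, the problem has been reduced to finitely many conditions of the form~\eqref{eq:guarded}.
\end{proof}

For the other cases, we show that any non-injective substitution can simulate all substitutions, given enough positions with a common value to absorb its side effects. Semigroups generated by conjugates of a transformation are studied in \cite{LM}; we give a direct argument for the form needed here.

\begin{lemma}\label{lem:reservoir}
Suppose that $\mathcal S$ contains a non-injective substitution. Then there is an $m\geq5$ with the following property. Let $A$ be $\mathcal S$-closed, and let $u\in A$ be constant on a set $Z$ of $m$ positions. Then $u\circ\pi\in A$ for every substitution $\pi$ that fixes $Z$ pointwise.
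\end{lemma}

\begin{proof}
Some power $e\in\mathcal S$ of the given substitution is idempotent. It is still non-injective. Let $F$ be a finite set containing the points moved by $e$ and their images. Choose $q$ such that $K=e^{-1}(q)$ has $r+1\geq2$ elements. Then $q\in K\subseteq F$, and $e$ maps $F\setminus K$ into itself.

By symmetry, we may place a copy of $F$ at any $|F|$ positions and apply the corresponding conjugate of $e$. If $F\setminus K$ is placed on positions where the assignment is constant, the only effect is to copy the value at one chosen position into $r$ other chosen positions.

We claim that if $u\in A$ is constant on a set $Z'$ of at least $|F|+1$ positions, then $u\circ[i/j]\in A$ for all $i\notin Z'$ and $j\neq i$. Inside $Z'\setminus\{j\}$, choose disjoint sets $Z_0$, $Z_1$ and $\{z,z'\}$ of sizes $|F|-r-1$, $r-1$ and $2$. Place $F\setminus K$ on $Z_0$. First copy the value at $j$ into $Z_1\cup\{i\}$. Then copy the value at $z$ into $Z_1\cup\{z'\}$, which restores $Z_1$. This proves the claim.

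Let $m=\max(|F|+2,5)$, and let $u$ and $Z$ be as in the statement. The claim gives all replacements $[i/j]$ with $i\notin Z$. It also gives the transposition of any $i,j\notin Z$. For this, take distinct $z_0,z_1\in Z$, use $Z'=Z\setminus\{z_0\}$, and perform
\[
v_{z_0}:=v_i,\qquad v_i:=v_j,\qquad v_j:=v_{z_0},\qquad v_{z_0}:=v_{z_1}.
\]
Both kinds of operation leave the values on $Z$ unchanged, so they can be iterated. They generate every substitution that fixes $Z$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:dec}, we may assume that $\mathcal S$ contains a non-injective substitution but not all substitutions. By symmetry, it lacks $[0/1]$ or $(0\,1)$. Define $\pi^*\notin\mathcal S$ and a formula $\delta$ as follows:
\[
\begin{array}{lll}
\pi^*=[0/1],&\delta=\neg\exists v_0\,(v_0=v_1)&\text{if }[0/1]\notin\mathcal S,\\[1mm]
\pi^*=(0\,1),&\delta=\iota&\text{otherwise.}
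\end{array}
\]
Take $m$ from Lemma~\ref{lem:reservoir}, and put
\[
\varphi\;:=\;\delta\wedge\exists v_4\cdots\exists v_{m+3}\,\bigl(v_4=v_5=\dots=v_{m+3}\;\wedge\;\theta\bigr).
\]
We show that $\varphi$ is satisfiable on $\mathcal S$-closed teams iff $\mathbb N^2$ can be tiled.

From left to right, let $\varphi$ hold at $s\in A$. If some value occurred infinitely often in $s$, Lemma~\ref{lem:reservoir} would put $s\circ[0/1]$ and $s\circ(0\,1)$ in $A$, contradicting $\delta$. Hence $C=\{s_j\mid j\geq m+4\}$ is infinite. Let $u$ be the assignment reached by the existential quantifiers. It agrees with $s$ from position $m+4$ on, and is constant on $Z=\{4,\dots,m+3\}$. By Lemma~\ref{lem:reservoir}, the $4$-slice at $u$ is $C$-closed. It satisfies $\theta$, so Lemma~\ref{lem:sound} applies.

From right to left, take $M$ and $o$ from Lemma~\ref{lem:complete}. Choose an injective $s\in M^\omega$ with $s_0=o$ that omits some $z\in M$. Put $P=\{s_0\}$, $Q=\{s_1\}$, $s^*=s\circ\pi^*$ and
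\[
A=\{\,u\in M^\omega\mid u\circ\mu\neq s^*\text{ for all }\mu\in\mathcal S\,\}.
\]
This team is $\mathcal S$-closed and omits $s^*$. It contains $s$, because $s$ is injective and $\pi^*\notin\mathcal S$. So $\delta$ holds at $s$.

Any assignment outside $A$ takes all values of $s^*$, among them $s_4,\dots,s_{m+3}$. Overwrite $v_4,\dots,v_{m+3}$ in this order by $z$. Each assignment along the way omits $s_4$, and so lies in $A$. Let $u$ be the last one. Changing its first four coordinates cannot restore all $m\geq5$ overwritten values. So the $4$-slice at $u$ is all of $M^4$, and $\theta$ holds at $u$ by Lemma~\ref{lem:complete}.

For the schematic version, replace $\theta$ by $\theta^\circ$ and $\iota$ by $\iota^\circ$. Lemma~\ref{lem:schem} applies to both. The $4$-slice at $u$ is closed under replacements by Lemma~\ref{lem:reservoir}, and $\iota$ is used only when $\mathcal S$ contains all replacements. The two formulas share no relation symbols, so their letters can be interpreted independently.
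\end{proof}

\section{The boundary for D-teams}

We return to D-teams and show that the resources used in Theorem~\ref{thm:D} cannot be reduced. We start with equality, which occurs just once in $\iota\wedge\theta$.

\begin{proposition}\label{prop:noeq}
Satisfiability on D-teams is decidable for equality-free formulas.
\end{proposition}

\begin{proof}
We claim that such a formula in $v_0,\dots,v_{n-1}$ is satisfiable on D-teams iff it is satisfied in a $\{c\}$-closed $n$-team, for some element $c$. This suffices, since $\{c\}$-closure is expressed by conditions of the form~\eqref{eq:guarded}.

From left to right, the $n$-slice at $s$ is $\{s_n\}$-closed. From right to left, replace $c$ by an infinite set $C$ of copies. Pull back the relations and the team along the map collapsing $C$ to $c$. The new team is $C$-closed, and an induction shows that the collapsing map preserves and reflects equality-free formulas. Now apply Lemma~\ref{lem:slice}.
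\end{proof}

The fourth variable of $\theta$ served to pass the binary relation $\Next(a,\cdot,\cdot)$ from $a$ to $b$. With three variables, only unary information about the constants can be passed on. Such information can be written as a word, which allows the well-quasi-order method of \cite{FS}.

\begin{theorem}\label{thm:three}
Satisfiability on D-teams is decidable for formulas in $v_0,v_1,v_2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:slice} and Proposition~\ref{prop:dec}, it remains to decide whether a given $\varphi$ is satisfied in a $C$-closed $3$-team with $C$ infinite. By compactness, we may ask instead for arbitrarily large finite $C$.

\medskip\noindent\emph{Step 1: nets.}
Expand the signature by a ternary symbol $W$, and by a binary symbol $E_{i,\psi}$ for each subformula $\exists v_i\,\psi$ of $\varphi$. For a subformula $\chi$, let $\chi^*$ result from replacing each maximal quantified subformula $\exists v_i\,\psi$ by $E_{i,\psi}$, applied to the two variables other than $v_i$.

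In a structure for this signature, we call a true atom $E_{i,\psi}(p,q)$ a \emph{demand} of the set $\{p,q\}$, where $p=q$ is allowed. The demand is \emph{met} by a set $Y$ if some triple over $Y$ lies in $W$, satisfies $\psi^*$, and has $p,q$ as its coordinates other than $i$.

A \emph{net} is such a structure, together with a finite set $C$ of constants and a family of \emph{live} sets of size at most three, satisfying the following.
\begin{enumerate}
\item[(N1)] Subsets of live sets are live. If $Y$ is live, $|Y|\leq2$ and $c\in C$, then $Y\cup\{c\}$ is live.
\item[(N2)] Let $t$ be a triple with live range. If $t$ has a repeated entry or an entry in $C$, then $t\in W$. If $t\in W$ satisfies $\psi^*$, then $E_{i,\psi}$ holds of its coordinates other than $i$.
\item[(N3)] Every demand of a live set is met by a live set.
\end{enumerate}
A $C$-closed $3$-team gives a net. Interpret $E_{i,\psi}$ as intended, and let the live sets be the subsets of size at most three of the sets $\rng(t)\cup C$ with $t\in W$. Conversely, in a net, the triples of $W$ with live range form a $C$-closed team. By induction, $\chi$ and $\chi^*$ agree on that team.

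So we ask for nets with arbitrarily many constants in which some triple of $W$ with live range satisfies $\varphi^*$. Call the elements outside $C$ \emph{points}. A net remains a net when some constants are reclassified as points. Hence we may assume that the triple consists of points. By Ramsey's theorem, we may also assume that $C$ is ordered, and that the atomic type of an increasing tuple of at most three constants depends only on its length. There are finitely many such \emph{patterns}, so we can treat them one at a time. Fix one whose types obey (N2). From now on, all nets have this pattern.

\medskip\noindent\emph{Step 2: profiles.}
Let $X$ be a tuple of at most three distinct points with live range. Its \emph{profile} is a word consisting of a header and one letter for each constant $c$, in order. The header is the atomic type of $X$. The letter for $c$ lists the atomic types of the sets $Y\cup\{c\}$, for $Y\subseteq X$ with $|Y|\leq2$.

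More generally, a profile is any word of this shape whose types obey (N2) and agree with each other and with the pattern. A \emph{subprofile} is obtained by deleting letters. Let $\mathcal R$ be the set of profiles that occur in nets. By reclassifying constants, we see that $\mathcal R$ is closed under subprofiles.

Let $\mathcal Y$ be a set of profiles. An \emph{extension} of a profile $w$ on $X$ is a profile on $X$ and one new point $b$ that restricts to $w$. For a profile $w$ on a single point $p$, a \emph{completion} assigns atomic types to all sets $\{p,c,c'\}$ with $c<c'$. These types must obey (N2) and agree with $w$ and the pattern. In addition, every demand of every set $\{p,c\}$ must be met by $\{p,c\}$, by some $\{p,c,c'\}$, or by $\{p,c,b\}$ in some extension of $w$ in $\mathcal Y$.

We say that $\mathcal Y$ \emph{supports} a profile $w$ on $X$ if the following hold.
\begin{enumerate}
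\item[(S1)] The restrictions of $w$ to subtuples of $X$, in any order, lie in $\mathcal Y$.
\item[(S2)] If $X$ has one or two points, every demand of $X$ is met by $X$, by some $X\cup\{c\}$, or by $X\cup\{b\}$ in some extension of $w$ in $\mathcal Y$.
\item[(S3)] If $X$ has one point, $w$ has a completion.
\item[(S4)] If $X$ is empty, let $Y$ be any set of one or two constants. Every demand of $Y$ is met by a set of constants, or by $Y\cup\{b\}$ in a completion of some extension of $w$ in $\mathcal Y$.
\end{enumerate}
Support is monotone in $\mathcal Y$. Reading off witnesses and completions from a net shows that $\mathcal R$ supports all its members.

Conversely, if $\mathcal Y$ supports all its members, then $\mathcal Y\subseteq\mathcal R$. To see this, take $w\in\mathcal Y$ on $X$. Start with the constants and the points of $X$, and declare all their subsets of size at most three live. Whenever a point $p$ is introduced, give the sets $\{p,c,c'\}$ the types of a completion of its profile. Use the completion provided by (S4) if $p$ was introduced for that clause, and one provided by (S3) otherwise.

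Now treat the unmet demands in a fair order. Each of them can be met by a new point $b$, using an extension supplied by (S2), by the completion of a point, or by (S4). If $b$ extends the profile of $X'$, the new live sets are those of size at most three within $X'\cup\{b\}\cup C$ that contain $b$. Thus no set receives two types. By (S1), all live tuples of points have profiles in $\mathcal Y$. The limit of the construction is a net in which $w$ occurs.

\medskip\noindent\emph{Step 3: support is regular.}
We claim that if $\mathcal Y$ is a regular language, then so is the set of profiles it supports, effectively. We use the equivalence of regularity with definability in monadic second-order logic (MSO) on words \cite{Buchi}. An extension is a word of the same length, so it can be guessed by set quantifiers. The only difficulty is the existence of a completion, since a completion labels \emph{pairs} of positions. In (S4), the label of one pair is moreover prescribed. We remove this difficulty by an argument in the style of \cite{GKV}.

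Add to the letter at each position $c$ the list of demands of $\{p,c\}$ that are met neither by $\{p,c\}$ nor in an extension. These lists are MSO-definable, and their length has a bound $r$ depending only on $\varphi$. Whether a label is allowed on a pair of positions, and which listed demands it meets, now depend only on the two letters and their order.

Suppose that a completion exists, and fix for each listed demand a position $c'$ through which it is met. Call $c'$ its witness. Let $K_1$ consist of the first $r$ and the last $r$ occurrences of each letter, together with the prescribed pair, if any. Let $K_2$ consist of $K_1$ and the witnesses of demands at positions in $K_1$. The size of $K_2$ is bounded in terms of $\varphi$.

Consider a position $c\notin K_2$ with a witness $c'\notin K_2$. As $c'\notin K_1$, there are $r$ positions in $K_1$ with the same letter as $c'$ and on the same side of $c$. Since $c$ has at most $r$ witnesses, one of these positions, say $c''$, is not currently a witness for $c$. Copy the label of $(c,c')$ to $(c,c'')$, and use $c''$ in place of $c'$. The old label of $(c,c'')$ was not needed by $c$. Nor was it needed by $c''$, whose witnesses lie in $K_2$.

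After all such changes, every listed demand is met by a pair with an endpoint in $K_2$. An MSO formula can guess a set of this bounded size, and the labels of all pairs with an endpoint in it. For the remaining pairs, it only has to check that some label is allowed. This proves the claim.

\medskip\noindent\emph{Step 4: the algorithm.}
Let $\mathcal Y_0$ be the set of all profiles. Let $\mathcal Y_{j+1}$ consist of those profiles all of whose subprofiles lie in $\mathcal Y_j$ and are supported by $\mathcal Y_j$. By Step~3, these languages are effectively regular. They decrease and are closed under subprofiles. So by Higman's lemma \cite{Higman} the sequence reaches a fixed point $\mathcal Y_\infty$, which we can compute.

By induction, $\mathcal R\subseteq\mathcal Y_j$ for all $j$. Since $\mathcal Y_\infty$ supports all its members, Step~2 gives $\mathcal Y_\infty=\mathcal R$. Finally, we test whether $\mathcal R$ contains infinitely many profiles whose header has a triple in $W$ satisfying $\varphi^*$.
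\end{proof}

Our last result relates $\mathsf{D}_\omega$ to the decidable logics of finite dimension.

\begin{corollary}\label{cor:spare}
A formula in $v_0,\dots,v_3$ is valid on D-teams iff, for some $m\geq4$, it is valid on all $m$-teams closed under replacements. No computable function of the formula bounds the least such $m$.
\end{corollary}

\begin{proof}
The $m$-slices of a D-team are closed under replacements, which gives one direction. For the other, suppose that for every $m$ the negation of the formula holds at a tuple $s^m$ of such an $m$-team.

If some $s^m$ has a repetition among its coordinates $4,\dots,m-1$, pass to the non-injective tuples of that team. As in Lemma~\ref{lem:slice}, they are closed under all self-maps of the coordinates. The construction in Proposition~\ref{prop:dec} then gives a G-team satisfying the negation. Otherwise, the $4$-slice at $s^m$ is $C$-closed for a set $C$ of size $m-4$. Then compactness and Lemma~\ref{lem:slice} apply.

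Validity in each finite dimension is decidable by~\eqref{eq:guarded}, uniformly in $m$, and it persists when $m$ grows. A computable bound would therefore contradict Theorem~\ref{thm:D}.
\end{proof}

\section{Further Directions}

\paragraph{Complexity} The algorithm of Theorem~\ref{thm:three} terminates by Higman's lemma, and we have not obtained an elementary bound for it. The complexity of the three-variable fragment remains open. So does the least number of variables needed for undecidability for each monoid in Theorem~\ref{thm:class}.

\paragraph{Dual quantifiers} The modalities of LFD list the variables that are kept fixed, while CRS quantifiers list those that may change. With finitely many variables, the two formats are closely interchangeable \cite{BCK}. With infinitely many, a CRS quantifier keeps an infinite tail of values fixed, and our reductions depend on this. It would be interesting to classify closure conditions for languages with both kinds of quantifier. Dependence atoms need separate care, since together with equality they already give undecidability on arbitrary teams \cite{GP}.

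\paragraph{Other closure conditions} We have considered substitutions that move finitely many variables and treat all variables alike. Dropping either restriction, for instance to allow the shift $i\mapsto i+1$, leads to closure conditions that our classification does not cover.

\section{Conclusion}

With finitely many variables, closure under substitutions is a guarded condition, and it preserves decidability. With infinitely many, it can conceal an infinite set of independent values. We have used this to show that the equational theory of $\mathsf{D}_\omega$ is undecidable, and so admits no effective reduction to the guarded fragment. Among the symmetric monoids of substitutions, exactly four give decidable logics: the trivial monoid, the even permutations, all permutations, and all substitutions. For D-teams, undecidability begins with four variables and equality.

\begin{thebibliography}{99}

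\bibitem{ABN} H.~Andr\'eka, J.~van Benthem and I.~N\'emeti, Modal languages and bounded fragments of predicate logic, \emph{Journal of Philosophical Logic} 27 (1998), 217--274.

\bibitem{AT} H.~Andr\'eka and R.~J.~Thompson, A Stone type representation theorem for algebras of relations of higher rank, \emph{Transactions of the AMS} 309 (1988), 671--682.

\bibitem{LFD} A.~Baltag and J.~van Benthem, A simple logic of functional dependence, \emph{Journal of Philosophical Logic} 50 (2021), 939--1005.

\bibitem{vB96} J.~van Benthem, \emph{Exploring Logical Dynamics}, CSLI Publications, 1996.

\bibitem{BCK} J.~van Benthem, B.~ten Cate and R.~Koudijs, Local dependence and guarding, \emph{Advances in Modal Logic}, 2022. arXiv:2206.06046.

\bibitem{Berger} R.~Berger, The undecidability of the domino problem, \emph{Memoirs of the AMS} 66 (1966).

\bibitem{Buchi} J.~R.~B\"uchi, Weak second-order arithmetic and finite automata, \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 6 (1960), 66--92.

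\bibitem{FS} A.~Finkel and Ph.~Schnoebelen, Well-structured transition systems everywhere!, \emph{Theoretical Computer Science} 256 (2001), 63--92.

\bibitem{GMS} W.~Gelade, M.~Marquardt and T.~Schwentick, The dynamic complexity of formal languages, \emph{ACM Transactions on Computational Logic} 13 (2012).

\bibitem{Gr99} E.~Gr\"adel, On the restraining power of guards, \emph{Journal of Symbolic Logic} 64 (1999), 1719--1742.

\bibitem{GKV} E.~Gr\"adel, Ph.~Kolaitis and M.~Vardi, On the decision problem for two-variable first-order logic, \emph{Bulletin of Symbolic Logic} 3 (1997), 53--69.

\bibitem{GP} E.~Gr\"adel and P.~P\"utzst\"uck, Logics of dependence and independence: the local variants, 2021. arXiv:2102.10368.

\bibitem{Higman} G.~Higman, Ordering by divisibility in abstract algebras, \emph{Proceedings of the London Mathematical Society} (3) 2 (1952), 326--336.

\bibitem{Howie} J.~M.~Howie, The subsemigroup generated by the idempotents of a full transformation semigroup, \emph{Journal of the London Mathematical Society} 41 (1966), 707--716.

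\bibitem{LM} I.~Levi and R.~B.~McFadden, $S_n$-normal semigroups, \emph{Proceedings of the Edinburgh Mathematical Society} 37 (1994), 471--476.

\bibitem{MV} M.~Marx and Y.~Venema, \emph{Multi-Dimensional Modal Logic}, Kluwer, 1997.

\bibitem{Nem86} I.~N\'emeti, \emph{Free Algebras and Decidability in Algebraic Logic}, dissertation, Hungarian Academy of Sciences, 1986.

\bibitem{Nem95} I.~N\'emeti, Decidable versions of first order logic and cylindric-relativized set algebras, in \emph{Logic Colloquium '92}, CSLI Publications, 1995, 177--241.

\end{thebibliography}

\end{document}
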